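\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ass}[lemma]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title[Convergence of inverse curvature flows in the sphere]{A short proof that inverse curvature flows in the sphere converge to an equator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Makowski and Scheuer that strictly convex hypersurfaces of $\Sp^{n+1}$ expanding with speed $F^{-p}$ converge to an equator in $C^{1,\beta}$. All their curvature functions and exponents are covered, under their regularity assumptions. We show that exactly one hemisphere contains the whole flow, which forces the normals to converge to a constant vector. The curvature estimates use only the scalar maximum principle, and no nonsmooth limit hypersurface has to be studied.
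\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sp^{n+1}\subset\R^{n+2}$ be the unit sphere, $n\ge2$. For $e\in\Sp^{n+1}$ we write $\cH(e)=\{\ip{\cdot}{e}\ge0\}$ for the closed hemisphere with center $e$ and $\cS(e)$ for its equator. This note concerns strictly convex hypersurfaces moving by
\begin{equation}\label{flow}
\dot x=F^{-p}\nu,\qquad 0<p<\infty,
\end{equation}
where $\nu$ is the outer normal and $F$ is a function of the principal curvatures of the following kind.

\begin{ass}\label{ass}
On the cone $\Gamma_+=\{\kappa\in\R^n\colon\kappa_i>0\ \forall i\}$ the function $F$ is of class $C^{2,\alpha}$, $0<\alpha<1$, symmetric, positive, concave and homogeneous of degree one, with $F_i=\partial F/\partial\kappa_i>0$ and $F(1,\dots,1)=n$. Moreover, one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $p=1$ and $F_{-1}(\kappa_i)=1/F(\kappa_i^{-1})$ is concave;
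\item $F$ tends to zero at $\partial\Gamma_+$.
\end{enumerate}
\end{ass}

We prove the main theorem of Makowski and Scheuer, \cite[Theorem 1.4]{MS}.

\begin{thm}\label{main}
Let $\Sp^n\hookrightarrow M_0\subset\Sp^{n+1}$ be a strictly convex embedding of class $C^{4,\alpha}$, and let $F$ and $p$ satisfy Assumption \ref{ass}. Then \eqref{flow} has a unique maximal solution
\[
x\in H^{2+\alpha,\frac{2+\alpha}2}([0,T^*)\times\Sp^n,\Sp^{n+1})
\]
with this initial value, and $0<T^*<\infty$. There are $x_0\in\Sp^{n+1}$ and $0<t_0<T^*$ such that for $t_0\le t<T^*$ the hypersurface $M_t=x(t,\Sp^n)$ is a graph over $\cS(x_0)$, $M_t=\graph u(t,\cdot)$, with $u$ the distance to $x_0$. As $t\to T^*$,
\[
u(t,\cdot)\to\frac\pi2\ \text{ in }C^{1,\beta}(\Sp^n)\qquad\text{and}\qquad\int_{M_t}H^q\to0
\]
for all $0<\beta<1$ and $1\le q<\infty$.
\end{thm}

As usual, the parabolic H\"older regularity is meant on compact time intervals.

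The proof in \cite{MS} constructs a limit body at time $T^*$, verifies an interior sphere condition for it in stereographic coordinates, and applies a rigidity theorem for nonsmooth convex bodies. A result of Santal\'o is then used to place the center of an enclosing hemisphere inside the body. In case (i), convexity is preserved by means of Andrews' tensor maximum principle and algebraic pinching theorem, \cite[Theorems 3.2 and 4.1]{And}. For smooth data in case (i), Gerhardt \cite{G15} obtained the stronger conclusion of smooth convergence. He couples \eqref{flow} with a contracting flow of the polar hypersurfaces and also relies on Andrews' pinching. Wei \cite{Wei} treated further speeds with $p=1$, again with the tensor maximum principle. In \cite{MS} the theorem is applied to Alexandrov--Fenchel type inequalities. We do not revisit this application; see \cite{LWZ} for recent results on it.

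We argue with the set $P_t$ of centers of hemispheres containing $M_t$. These sets decrease, and $-\nu$ takes its values in $P_t$. So it suffices to show that their intersection is a single point. If it contained two points $e_1\ne e_2$, the elementary inequality
\[
|e_1-e_2|^2\le4\Lambda\ip{x}{e_1+e_2},\qquad\Lambda=1+\max_{M_0}H,
\]
would confine the flow to a compact part of an open hemisphere, where it cannot become singular. This replaces the limit body, the interior sphere condition, the rigidity theorem and Santal\'o's result. The pinching theory is replaced by a linear differential inequality for $\sum\kappa_i^{-1}$.

Several ingredients come from earlier work. Polar sets were used for these flows in \cite{G15}, though we need no equation for them. The bound for $H$ is \cite[Lemma 4.7]{MS}. The test function in Lemma \ref{speed} is of Tso's type \cite{Tso} and appears in \cite[Proposition 5.3]{MS}. Lemma \ref{roll} is a form of Blaschke's rolling theorem, cf.\ \cite{BD}. Lemma \ref{radii} is a weak version of an estimate in \cite[Section 3]{Wei} and \cite[Lemma 11]{AMZ}, and the use of inverse concavity to bound the radii of curvature goes back to Urbas \cite{Urb}. All these estimates are proved below. We quote only the classical facts collected in Section \ref{setting}.

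\section{Setting and standard facts}\label{setting}

\subsubsection*{Hypersurfaces}
Let $x\colon\Sp^n\to M\subset\Sp^{n+1}$ be a strictly convex immersion. We regard $x$ and $\nu$ as vectors in $\R^{n+2}$. Indices denote covariant derivatives for the induced metric $g$, and pointwise computations are done in an orthonormal frame in which the second fundamental form is $h_{ij}=\kappa_i\delta_{ij}$, $\kappa_i>0$. We have
\begin{equation}\label{gauss}
x_{ij}=-h_{ij}\nu-g_{ij}x,\qquad\nu_i=h_i^kx_k.
\end{equation}
By the Codazzi equation $h_{ij;k}$ is totally symmetric, and the Ricci identity and the Gauss equation give
\begin{equation}\label{simons}
h_{kk;ii}=h_{ii;kk}+(\kappa_k-\kappa_i)(1+\kappa_i\kappa_k)\qquad\text{(no summation)}.
\end{equation}
Under a normal motion $\dot x=\Psi\nu$ there holds, see \cite[Section 2.3]{G06},
\begin{equation}\label{variation}
\dot h^i_j=-g^{ik}\Psi_{kj}-\Psi(h^i_kh^k_j+\delta^i_j).
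\end{equation}

Define the compact \emph{polar set}
\[
P(M)=\{e\in\Sp^{n+1}\colon\ip xe\ge0\text{ on }M\}.
\]
By do Carmo and Warner \cite[Theorem 1.1]{dCW}, a smooth strictly convex $M$ is embedded and bounds a convex body in an open hemisphere. It therefore lies on one side of each tangent equator, that is,
\begin{equation}\label{support}
-\nu(\xi)\in P(M)\qquad\forall\,\xi\in\Sp^n.
\end{equation}
This extends to strictly convex $C^2$-immersions by approximation in $C^2$, since the inequality $\ip{x(\eta)}{\nu(\xi)}\le0$ passes to the limit.

\subsubsection*{Graphs}
Suppose that $\ip\nu y<0$ on $M$ for some $y\in\Sp^{n+1}$. Then $M$ avoids $\pm y$ and is transversal to the geodesics from $y$. The projection to $\cS(y)\cong\Sp^n$ is thus a covering, hence a diffeomorphism, and $M=\graph u$ with $u$ the distance to $y$. If $\sigma$ and $D$ denote the round metric of $\cS(y)$ and its connection, then
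\begin{equation}\label{graph}
\begin{gathered}
-\ip\nu y=\frac{\sin u}{v},\qquad v=\sqrt{1+\frac{|Du|^2}{\sin^2u}},\qquad g_{ij}=u_iu_j+\sin^2u\,\sigma_{ij},\\
vh_{ij}=-D_iD_ju+2\cot u\,u_iu_j+\sin u\cos u\,\sigma_{ij}.
\end{gathered}
\end{equation}
From these formulas we read off
\begin{equation}\label{C2}
-\ip\nu y\ge c>0,\ \ \kappa_i\le\Lambda\quad\Longrightarrow\quad\sin u\ge c,\ \ \|u\|_{C^2}\le C(n,c,\Lambda).
\end{equation}
A suitable $y$ always exists. Indeed, $M$ lies in no equator, so $\int_M\ip xe>0$ for all $e\in P(M)$. The unit vector $y$ in the direction of $\int_Mx$ therefore satisfies
\begin{equation}\label{center}
\min_{e\in P(M)}\ip ey>0,
\end{equation}
and \eqref{support} applies.

\subsubsection*{Curvature functions}
A symmetric $C^{2,\alpha}$-function on $\Gamma_+$ is also a $C^{2,\alpha}$-function of the matrix $h$, and concavity carries over, see \cite[Section 2.1]{G06}. Hence the speed $\Psi=F^{-p}$ is convex in $h$; its second differential is denoted by $\Psi''$. Concavity and homogeneity give $F(\lambda)\le\sum_kF_k(\kappa)\lambda_k$ for all $\kappa,\lambda\in\Gamma_+$. Taking $\kappa=(1,\dots,1)$, or $\lambda=(1,\dots,1)$, or $\lambda$ equal to $\kappa$ with two entries exchanged, we get
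\begin{equation}\label{F}
F\le H,\qquad\sum_kF_k\ge n,\qquad(F_k-F_i)(\kappa_k-\kappa_i)\le0.
\end{equation}

\subsubsection*{Parabolic theory}
For graphs, \eqref{flow} is equivalent to the scalar parabolic equation $\partial_tu=v\Psi$, the parametrization being recovered from an ordinary differential equation. We use two standard facts.
\begin{enumerate}[(a)]
\item There is a unique maximal strictly convex solution on an interval $[0,T^*)$, $0<T^*\le\infty$. On compact time intervals $x$ is of class $H^{2+\alpha,\frac{2+\alpha}2}$ and the graph functions are of class $H^{4+\alpha,\frac{4+\alpha}2}$, see \cite[Sections 2.5 and 2.6]{G06}. This regularity suffices for all computations below.
\item Suppose that on a finite interval $[0,T)$ the $M_t$ are graphs over a fixed equator, that $1/\sin u$ and $\|u\|_{C^2}$ are bounded, and that $\kappa$ stays in a compact subset of $\Gamma_+$. Then $T<T^*$. Indeed, the scalar equation is then uniformly parabolic, and it is convex in $D^2u$ by \eqref{graph}. Krylov's estimate \cite[Section 5.5]{Kry} and the Schauder estimates bound $u(t,\cdot)$ in $C^{4,\alpha}$ up to time $T$, and (a) restarts the flow there.
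\end{enumerate}

\section{Rigidity results}

The following inequality says that a hypersurface with bounded curvature can approach the boundary of an enclosing hemisphere only tangentially.

\begin{lemma}\label{roll}
Let $M$ be strictly convex and of class $C^3$, and let $\Lambda\ge1$ be a constant with $\kappa_i<\Lambda$ on $M$. Then for $e,e_1,e_2\in P(M)$ we have on $M$
\begin{align}
|\nu+e|^2&\le2\Lambda\ip xe,\label{one}\\
|e_1-e_2|^2&\le4\Lambda\ip x{e_1+e_2}.\label{two}
\end{align}
\end{lemma}

\begin{proof}
Put $z=\ip xe\ge0$ and $w=\ip\nu e$, and consider a minimum point of $f=\Lambda z-w$. There $0=f_i=(\Lambda-\kappa_i)z_i$, so $\nabla z=0$ and hence $z^2+w^2=|e|^2=1$. Moreover, by \eqref{gauss},
\[
0\le f_{ii}=(\Lambda-\kappa_i)z_{ii}=-(\Lambda-\kappa_i)(\kappa_iw+z),
\]
so $w\le0$ at this point. Thus $\min f\ge z+|w|\ge1$. Since $|\nu+e|^2=2(1+w)$, this is \eqref{one}. Now \eqref{two} follows from $|e_1-e_2|^2\le2|\nu+e_1|^2+2|\nu+e_2|^2$.
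\end{proof}

Adding two centers also gives a direct proof of the rigidity theorem \cite[Theorem 1.1]{MS}. We record it, although it is not used in the sequel.

\begin{prop}
Let $n\ge1$ and let $K\subset\cH(x_0)$ be a nonempty compact set in which any two points are joined by some minimizing geodesic of $\Sp^{n+1}$. Suppose that each point of $K\cap\cS(x_0)$ lies on the boundary of a geodesic ball contained in $K$. Then $K=\cH(x_0)$, or $K$ lies in an open hemisphere.
\end{prop}

\begin{proof}
The cone over $K$ is closed and convex in $\R^{n+2}$. If it misses a point of $\cH(x_0)$, separation gives a unit vector $e\ne x_0$ with $K\subset\cH(e)$. A point $y\in K$ with $\ip y{e+x_0}=0$ would lie on both $\cS(e)$ and $\cS(x_0)$. Then $e$ and $x_0$ would both be the inner unit normal of the ball at $y$, which is absurd. Hence $\ip\cdot{e+x_0}>0$ on $K$.
\end{proof}

\section{The flow and first estimates}

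From now on $x$ is the maximal solution of \eqref{flow}. Put
\[
\cL=\frac d{dt}-pF^{-p-1}F^{kl}\nabla_k\nabla_l,\qquad a_k=pF^{-p-1}F_k,\qquad Q=\sum_ka_k(1+\kappa_k^2),
\]
where $F^{kl}=\partial F/\partial h_{kl}$ equals $F_k\delta_{kl}$ in our frame. By homogeneity and \eqref{F},
\begin{equation}\label{a}
\sum_ka_k\kappa_k=p\Psi,\qquad\sum_ka_k\ge\frac{np\Psi}F.
\end{equation}
The chain rule gives $\dot\Psi=-\sum_ka_k\dot h^k_k$ and $\Psi_{ii}=-\sum_ka_kh_{kk;ii}+\Psi''(\nabla_ih,\nabla_ih)$. Together with \eqref{gauss}--\eqref{variation} we obtain the evolution equations
\begin{align}
\cL x&=(1+p)\Psi\nu+x\sum_ka_k,\label{Lx}\\
\cL\Psi&=Q\Psi,\label{LPsi}\\
\cL h^i_i&=\sum_ka_k(\kappa_k-\kappa_i)(1+\kappa_i\kappa_k)-\Psi(1+\kappa_i^2)-\Psi''(\nabla_ih,\nabla_ih),\label{Lh}
\end{align}
with no summation over $i$.

\begin{lemma}\label{upper}
We have $T^*<\infty$, and $\kappa_i<\Lambda:=1+\max_{M_0}H$ throughout the flow.
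\end{lemma}

\begin{proof}
Sum \eqref{Lh} over $i$. Since $\Psi''\ge0$, \eqref{F} yields
\[
\cL H\le\sum_{i<k}(a_k-a_i)(\kappa_k-\kappa_i)(1+\kappa_i\kappa_k)-n\Psi\le-nH^{-p}.
\]
The maximum principle gives first $H<\Lambda$ and then $0<H\le\Lambda-n\Lambda^{-p}t$.
\end{proof}

\begin{lemma}\label{radii}
If $\inf F>0$ on $[0,T^*)\times\Sp^n$, then $\kappa$ stays in a compact subset of $\Gamma_+$.
\end{lemma}

\begin{proof}
In case (ii) this follows at once from Lemma \ref{upper}. In case (i) we bound $R=\sum_i\kappa_i^{-1}$, the trace of $b=h^{-1}$. For a symmetric matrix $\eta$,
\begin{equation}\label{expand}
(h+s\eta)^{-1}=b-s\,b\eta b+s^2\,b\eta b\eta b+O(s^3).
\end{equation}
As $p=1$, we have $\Psi(h)=F_{-1}(b)$. The function $F_{-1}$ is concave, and its differential at $b$ is diagonal with entries $a_k\kappa_k^2$. Hence \eqref{expand} gives
\[
\Psi''(\eta,\eta)\le2\sum_{k,l}\frac{a_k}{\kappa_l}\eta_{kl}^2.
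\]
Inserting this and $\sum_ka_k\kappa_k=\Psi$ into \eqref{Lh}, we find
\[
\cL h^i_i+2\sum_{k,l}\frac{a_k}{\kappa_l}h_{kl;i}^2\ \ge\ \kappa_i\sum_ka_k(\kappa_k^2-1)-2\Psi\kappa_i^2\ \ge\ -Q\kappa_i-2\Psi\kappa_i^2.
\]
Therefore, by \eqref{expand} and $h_{il;k}=h_{kl;i}$,
\[
\cL R=-\sum_i\kappa_i^{-2}\Big(\cL h^i_i+2\sum_{k,l}\frac{a_k}{\kappa_l}h_{il;k}^2\Big)\le QR+2n\Psi.
\]
Let $c_0=\max_{M_0}RF$ and $\varphi=R-(c_0+2nt)\Psi$. Then $\varphi\le0$ initially, and $\cL\varphi\le Q\varphi$ by \eqref{LPsi}. As $Q$ is bounded on compact time intervals, $\varphi\le0$ persists. Thus $R\le(c_0+2nT^*)/\inf F$, and Lemma \ref{upper} completes the proof.
\end{proof}

\section{Polar sets and a further curvature estimate}

Write $P_t=P(M_t)$.

\begin{lemma}\label{nested}
If $0\le s\le t<T^*$, then $P_t\subset P_s$.
\end{lemma}

\begin{proof}
Let $e\in P_t$ and $z=\ip xe$. Let $t_1\ge0$ be minimal such that $z\ge0$ on $[t_1,t]\times\Sp^n$. At each zero of $z(t_1,\cdot)$ we have $\nu=-e$ by \eqref{one}, and so $\dot z=-\Psi<0$. If $t_1$ were positive, compactness of $\Sp^n$ would give $z>0$ at all times slightly before $t_1$, contradicting minimality. Hence $t_1=0$.
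\end{proof}

In the next lemma no assumption is made on the sign of $\ip\nu e$, so $e$ need not point into the body enclosed by $M_t$.

\begin{lemma}\label{speed}
Suppose that $z=\ip xe\ge2\delta>0$ on $[0,T^*)\times\Sp^n$ for some $e\in\R^{n+2}$ with $|e|\le1$. Then $\inf F>0$.
\end{lemma}

\begin{proof}
Let $T<T^*$, and suppose that $\log\Psi-\log(z-\delta)$ attains its maximum over $[0,T]\times\Sp^n$ at a positive time. At that point the two logarithms have the same gradient, so \eqref{Lx} and \eqref{LPsi} give
\[
0\le\frac{\cL\Psi}\Psi-\frac{\cL z}{z-\delta}\le\sum_ka_k\kappa_k^2+\frac{(1+p)\Psi-\delta\sum_ka_k}{z-\delta}.
\]
Using \eqref{a}, $\kappa_k<\Lambda$ and $z-\delta\le1$, we deduce that $np\delta/F\le p\Lambda+1+p$ there. Since $\delta\le z-\delta\le1$ everywhere, it follows in any case that
\[
\Psi\le\frac1\delta\max\Big\{\max_{M_0}\Psi,\ \Big(\frac{p\Lambda+1+p}{np\delta}\Big)^p\Big\}
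\]
on $[0,T]\times\Sp^n$. This bound does not depend on $T$.
\end{proof}

\section{Convergence to an equator}

\begin{prop}\label{point}
The set $\bigcap_{t<T^*}P_t$ consists of a single point $x_0$.
\end{prop}

\begin{proof}
The $P_t$ are compact, nonempty by \eqref{support}, and nested, so their intersection is nonempty. Suppose that it contains $e_1\ne e_2$. By \eqref{two}, Lemma \ref{speed} applies with
\[
e=\frac{e_1+e_2}2,\qquad\delta=\frac{|e_1-e_2|^2}{16\Lambda}.
\]
By Lemma \ref{radii}, $\kappa$ then stays in a compact subset of $\Gamma_+$. Choose $y$ as in \eqref{center} for $M_0$. Since $-\nu\in P_t\subset P_0$, we have $-\ip\nu y\ge c>0$ for all $t<T^*$. Thus all $M_t$ are graphs over $\cS(y)$ with the bounds \eqref{C2}. As $T^*<\infty$, this contradicts the continuation criterion (b) of Section \ref{setting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, uniqueness and regularity are fact (a) of Section \ref{setting}, and $T^*<\infty$ by Lemma \ref{upper}. The compact sets $P_t$ decrease to $\{x_0\}$, so they eventually lie in any given neighborhood of $x_0$. By \eqref{support},
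\[
\nu(t,\cdot)\to-x_0\quad\text{uniformly as }t\to T^*.
\]
Choose $t_0>0$ such that $-\ip\nu{x_0}\ge\frac12$ for $t_0\le t<T^*$. For these $t$, $M_t$ is a graph over $\cS(x_0)$, and by \eqref{graph}
\[
1\ge\sin u\ge-\ip\nu{x_0}\to1.
\]
So $u\to\frac\pi2$ uniformly. By \eqref{C2} the functions $u(t,\cdot)$ are bounded in $C^2$, and hence they converge in $C^{1,\beta}$ for every $\beta<1$.

Finally, the areas of the $M_t$ are bounded by \eqref{graph} and \eqref{C2}. Integrating the identity $\Delta x=-H\nu-nx$ from \eqref{gauss}, we obtain for $t\ge t_0$
\[
\frac12\int_{M_t}H\le-\int_{M_t}H\ip\nu{x_0}=n\int_{M_t}\ip x{x_0}=n\int_{M_t}\cos u\to0.
\]
Since $0<H^q\le\Lambda^{q-1}H$, the last assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

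\bibitem{AMZ} B.~Andrews, J.~McCoy and Y.~Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 611--665.

\bibitem{BD} A.~Borisenko and K.~Drach, \emph{Comparison theorem for support functions of hypersurfaces}, arXiv:1402.2691.

\bibitem{dCW} M.~P. do Carmo and F.~W. Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970), 133--144.

\bibitem{G06} C.~Gerhardt, \emph{Curvature problems}, Series in Geometry and Topology, vol.~39, International Press, 2006.

\bibitem{G15} C.~Gerhardt, \emph{Curvature flows in the sphere}, J. Differential Geom. \textbf{100} (2015), 301--347; arXiv:1308.1607.

\bibitem{Kry} N.~V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.

\bibitem{LWZ} T.~Luo, Y.~Wei and R.~Zhou, \emph{Alexandrov--Fenchel inequalities for convex domains in the sphere}, arXiv:2609.13829.

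\bibitem{MS} M.~Makowski and J.~Scheuer, \emph{Rigidity results, inverse curvature flows and Alexandrov-Fenchel type inequalities in the sphere}, Asian J. Math. \textbf{20} (2016), 869--892; arXiv:1307.5764.

\bibitem{Tso} K.~Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\bibitem{Urb} J.~Urbas, \emph{An expansion of convex hypersurfaces}, J. Differential Geom. \textbf{33} (1991), 91--125.

\bibitem{Wei} Y.~Wei, \emph{New pinching estimates for inverse curvature flows in space forms}, J. Geom. Anal. \textbf{29} (2019), 1555--1570; arXiv:1709.02546.

\end{thebibliography}

\end{document}
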